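\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\PInd}{\operatorname{PInd}}
\newcommand{\h}{\operatorname{h}}
\newcommand{\Fheight}{\operatorname{h}_{\mathcal F}}
\numberwithin{equation}{section}

\title{Bounds linear in the degree for Galois representations attached to elliptic curves over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

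\begin{document}
\maketitle

\begin{abstract}
Let $E$ be an elliptic curve without complex multiplication over a number field of degree $d$. For every $N\le[\Q(j(E)):\Q]^{4/3}$, we show that the image of the Galois representation on $E[N]$ has index at most $CdN^{\sqrt2+\varepsilon}$, and that its projective image has index at most $CdN^{1+\varepsilon}$. The constant $C$ is effective and depends only on $\varepsilon$ and on the height of $E$. When the discriminant of $\Q(j(E))$ is large compared with the level and the height, we bound the index by a constant multiple of $d$. The proofs combine the arithmetic Hodge index theorem on modular curves with Frobenius congruences for Hecke correspondences.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$ of degree $d$, without complex multiplication (CM) over $\overline K$. For $N\ge2$, write $\rho_{E,N}$ for the Galois representation on $E[N]$, and set
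\[
\Ind(N):=[\GL_2(\Z/N\Z):\operatorname{Im}\rho_{E,N}],\qquad
\PInd(N):=[\GL_2(\Z/N\Z):(\Z/N\Z)^\times\cdot\operatorname{Im}\rho_{E,N}].
\]
By Serre's open image theorem \cite{serre}, these indices are bounded independently of $N$. Base change to division fields shows that a bound valid over all number fields must grow at least linearly with $d$. The strongest form of the uniformity problem is therefore the following.

\begin{question}\label{q:linear}
Is there an absolute constant $c$ such that $\Ind(N)\le cd$ for all $K$, $E$ and $N$ as above?
\end{question}

Over $\Q$, after work of Zywina \cite{zywina}, Furio \cite{furio} bounded the adelic index by $\Fheight(E)^{3+o(1)}$, where $\Fheight$ is the stable Faltings height. Bisatt, Furio and Lombardo \cite{bfl} lowered the exponent to $2+\varepsilon$. Over number fields, Lombardo \cite{lombardo} gave a bound polynomial in $d$ and $\Fheight(E)$, with a large exponent. These results go back to the isogeny estimates of Masser and W\"ustholz \cite{mw}, which we use in the form of \cite[Th\'eor\`eme 1.4]{gr}.

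\begin{theorem}[Gaudron--R\'emond]\label{thm:gr}
Let $E_1,E_2$ be geometrically isogenous elliptic curves over a number field of degree $D$. There is an isogeny between them of degree at most $10^7D^2(\max\{\Fheight(E_1),985\}+4\log D)^2$.
\end{theorem}

Even for curves of bounded height, such estimates are far from Question \ref{q:linear}. If Galois acts on $E[N]$ by scalars, Theorem \ref{thm:gr} gives $N\ll d^{1+\varepsilon}$, while one expects $N\ll d^{1/3}$. If it acts trivially, Masser's bound \cite{masser} gives $N\ll d^{1/2+\varepsilon}$, while one expects $N\ll d^{1/4+\varepsilon}$.

We do not answer Question \ref{q:linear}. Our main result has the expected dependence on the degree, at the price of a power of $N$ and of a dependence on the Weil height $\h(j(E))$.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is an effective constant $c_\varepsilon$ with the following property. Let $E$ be a non-CM elliptic curve over a number field of degree $d$, put $j=j(E)$, and let $2\le N\le[\Q(j):\Q]^{4/3}$. Then
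\begin{enumerate}
\item $\Ind(N)\le e^{c_\varepsilon(1+\h(j))}\, d\, N^{\sqrt2+\varepsilon}$;
\item $\PInd(N)\le e^{c_\varepsilon(1+\h(j))}\, d\, N^{1+\varepsilon}$.
\end{enumerate}
\end{theorem}

The level $N$ may be composite, and nothing is assumed about the shape of the image. Part 1 says that, in this range, the $N$-division field of a curve of bounded height has degree $\gg N^{4-\sqrt2-\varepsilon}$ over $\Q$. For curves defined over their field of moduli we obtain the following, with no restriction on $N$.

\begin{corollary}\label{cor:main}
Let $E$ be a non-CM elliptic curve over $K=\Q(j)$, where $j=j(E)$, and let $d=[K:\Q]$.
\begin{enumerate}
\item If $E[N]\subseteq E(K)$, then $N\le e^{c_\varepsilon(1+\h(j))}d^{\theta+\varepsilon}$, where $\theta=1/(4-\sqrt2)<0.387$.
\item If $\operatorname{Im}\rho_{E,N}$ consists of scalars, then $N\le e^{c_\varepsilon(1+\h(j))}d^{1/2+\varepsilon}$.
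\end{enumerate}
\end{corollary}

We also prove a bound in terms of the discriminant. Let $\operatorname{rd}_{2N}(K)$ be the $d$-th root of the prime-to-$2N$ part of $|\operatorname{disc}K|$.

\begin{theorem}\label{thm:disc}
There is an effective absolute constant $c$ such that, for every non-CM elliptic curve $E$ over $K=\Q(j)$, where $j=j(E)$, and every $N\ge2$,
\[
\log\operatorname{rd}_{2N}(K)\le\frac{\h(j)}6+2\log N+c+\frac{c\,d\,(1+\h(j))}{\Ind(N)}.
\]
In particular, if $0<\delta\le1$ and $\log\operatorname{rd}_{2N}(K)\ge(\frac16+\delta)\h(j)+2\log N+c+1$, then $\Ind(N)\le cd/\delta$.
\end{theorem}

If $\Ind(N)/d$ is large, then $E$ defines a Galois orbit $Z$ on a modular curve whose size is small compared with the degree of that curve. We turn this into a bound in three steps.
\begin{itemize}
\item We find the radius of the discs over which the modular curve splits as a cover of the Legendre line. At ordinary primes we also exhibit congruences between $Z$ and its Hecke translates (Section \ref{sec:local}).
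\item The Hodge index theorem bounds the total amount of congruences in any weighted set of points of small total weight (Section \ref{sec:hodge}).
\item We apply this bound to a combination of the translates $T_nZ$ with $n\le Y$, where $Y^2$ is about $\Ind(N)/d$. Congruences inside $T_nZ$ cancel the growth of the height under isogeny. Congruences between $T_nZ$ and $T_{n\ell}Z$ then leave a gain of $\sqrt2\log Y$ against a cost of $\log N$ (Section \ref{sec:bound}).
\end{itemize}

The use of Frobenius congruences at many primes is Dobrowolski's idea \cite{dobrowolski}. Green functions supported on discs were combined with the Hodge index theorem by Bost \cite{bost}. Earlier applications of Arakelov theory to heights on modular curves include \cite{mu,parent}. Theorem \ref{thm:disc} is a modular analogue of the discriminant inequality of Mahler \cite{mahler}.

\subsection{Current progress on Serre's Uniformity Question}

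Turca\c{s} \cite{turcas} showed that the weak Bombieri--Lang conjecture implies a bound on $\Ind(N)$ depending only on $d$, in an unspecified way. As reported in \cite[\S1.4]{turcas}, Alp\"oge and a collaborator have announced proofs of that conjecture and of Vojta's conjecture. They have also announced that $\operatorname{Im}\rho_{E,p}\supseteq\SL_2(\mathbb F_p)$ for all primes $p>2^{2^{2^{20}}}d^4$. A further announcement, by OpenAI, is reported in \cite{bmv}. The explicit bound concerns primes much larger than $d$, and it does not constrain the image in the range of Theorem \ref{thm:main}.

\paragraph{Unsolved cases}
Theorem \ref{thm:main} is informative only for small images. It says nothing about a Borel subgroup. For a Cartan subgroup it gives $N\ll d^{1+\varepsilon}$, which is the exponent already obtained from isogeny estimates (see \cite[Theorem 5.1]{furio}). Its dependence on the height is exponential. The power of $N$ comes from the radii in Lemma \ref{lem:split}, and we do not know how to remove it.

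\paragraph{Cited preprints}
The preprints and announcements above are mentioned for context only. The proofs rely exclusively on published results.

\section{Preliminaries}

Throughout, $c$ denotes an effective absolute constant, and $c_\eta$ an effective constant depending only on $\eta$. Their values may change from line to line. For every place $v$ of $\Q$ we fix an embedding $\Qbar\hookrightarrow\C_v$, and we normalise $|\ell|_\ell=1/\ell$.

\subsection{Modular curves}\label{sec:curves}

Put $M=2N\ge4$. Let $\mathcal Y$ be the scheme over $\Z[1/M]$ classifying elliptic curves $A$ with an isomorphism $\alpha:(\Z/M\Z)^2\to A[M]$. Let $\mathcal X$ be its smooth compactification \cite{km}, and let $X=\mathcal X_\Q$. The curve $X$ is connected, with field of constants $\Q(\zeta_M)$. We write $X(\Qbar)$ for the points of all its geometric components.

The level-$2$ structure defines the Legendre parameter $\lambda:\mathcal X\to\PP^1_{\Z[1/M]}$. This is a finite morphism of degree
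\[
\mu:=|\GL_2(\Z/M\Z)|/12,
\]
\'etale away from $0,1,\infty$, and $j=256(\lambda^2-\lambda+1)^3/(\lambda^2(\lambda-1)^2)$.

For $x=(A,\alpha)$ and $a\in(\Z/M\Z)^\times$, set $\langle a\rangle x=(A,a\alpha)$. If $C\subset A$ is a subgroup of order prime to $M$, let $x/C$ be the curve $A/C$ with the image of $\alpha$. For squarefree $n$ prime to $M$, let $T_nx$ be the collection of the points $x/C$ with $|C|=n$. There are $\psi(n):=\prod_{\ell\mid n}(\ell+1)$ such subgroups. These operations commute with each other and with the Galois action.

Let $\ell\nmid M$ be prime, and let $W$ be the ring of Witt vectors of $\overline{\mathbb F}_\ell$. If two distinct points $x,y\in X(\Qbar)$ have the same reduction at $\ell$, and $t$ is a local parameter of $\mathcal X_W$ at that reduction, we put
\[
i_\ell(x,y):=-\log|t(x)-t(y)|_\ell .
\]
Otherwise we put $i_\ell(x,y):=0$. In both cases $i_\ell(x,y)\ge0$.

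\subsection{Heights}

\begin{lemma}\label{lem:height}
Let $A\to A'$ be an isogeny of degree $n$ over $\Qbar$. Let $\lambda,\lambda'$ be Legendre parameters of $A,A'$, and let $j=j(A)$. Then $\h(\lambda)\le\frac16\h(j)+c$, and
\[
\h(\lambda')\le\tfrac16\h(j)+\log n+\log(1+\h(j)+\log n)+c.
\]
\end{lemma}

\begin{proof}
The first inequality holds because $j$ has degree $6$ in $\lambda$. We have $\Fheight(A')\le\Fheight(A)+\frac12\log n$ by \cite{faltings}. By \cite[Proposition 2.1]{silverman}, every elliptic curve $B$ satisfies
\[
-c\le\h(j(B))-12\Fheight(B)\le6\log(1+\h(j(B)))+c.
\]
Hence $j'=j(A')$ satisfies $\h(j')\le\h(j)+6\log n+6\log(1+\h(j'))+c$. This first gives $\h(j')\le c(1+\h(j)+\log n)$, and then the claim.
\end{proof}

We use the intersection theory of integrable adelic line bundles on $X$ \cite{zhang}, normalised over $\Q$. Let $\overline D$ be a divisor $D=\sum w(x)[x]$, defined over $\Q$, with Green functions $g_v$ defining an integrable metric. Let $\overline L$ be integrable. By \cite{clt},
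\begin{equation}\label{eq:induction}
\overline L\cdot\overline D=\sum_xw(x)\h_{\overline L}(x)+\sum_v\int_{X_{\C_v}^{\mathrm{an}}}g_v\,c_1(\overline L)_v .
\end{equation}
The arithmetic Hodge index theorem of Faltings and Hriljac, in the adelic form of \cite{yz}, states that
\begin{equation}\label{eq:hodge}
\overline L^{\,2}\le0\quad\text{whenever $\overline L$ is integrable of degree $0$.}
\end{equation}

\subsection{Sums over primes}

\begin{lemma}\label{lem:mertens}
If $S$ is a set of primes with $\sum_{\ell\in S}\log\ell\le B$, then $\sum_{\ell\in S}\frac{\log\ell}{\ell}\le\log(B+2)+c$.
\end{lemma}

\begin{proof}
Apply Mertens's theorem to the primes $\ell\le B+2$. The others contribute at most $1$.
\end{proof}

\section{Local properties}\label{sec:local}

\subsection{Splitting over discs}

For a non-cuspidal point $x$ put $m_v(x):=\min\{|\lambda(x)|_v,|\lambda(x)-1|_v\}$. Define
\[
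R_v:=\begin{cases}
1&\text{if $v=\infty$ or $v\nmid M$},\\
|M|_p\,p^{-1/(p-1)}&\text{if $v=p$ is odd and divides $M$},\\
2^{-23}|M|_2&\text{if $v=2$.}
\end{cases}
\]

\begin{lemma}\label{lem:split}
Let $x\in\mathcal Y(\Qbar)$ be a non-CM point and let $a=\lambda(x)$. For every place $v$, the map $\lambda$ has a unique analytic section $s$ over the disc $|z-a|_v<R_vm_v(x)$ such that $s(a)=x$.
\end{lemma}

\begin{proof}
Put $m=m_v(x)$. The map $\lambda$ is \'etale over the disc $\mathbb D=\{|z-a|<m\}$. This gives uniqueness, and also existence for $v=\infty$.

Let $v=p$ be finite, and let $j(z)$ be the $j$-invariant of the Legendre curve with parameter $z$. It suffices to construct, over the disc of the statement, an analytic family $s(z)$ of curves with level structure that passes through $x$ and has invariant $j(z)$. Indeed, $\lambda(s(z))$ is then one of the six anharmonic transforms of $z$. It fixes $a$, and $j(a)\ne0,1728$, so it equals $z$.

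Suppose first that $|j(a)|>1$. Then $|a|$ and $|a-1|$ are not both $1$. On $\mathbb D$ the functions $|z|$ and $|z-1|$ are constant, and $|z^2-z+1|=\max\{1,|z|\}^2$. Thus $|j(z)|$ is constant, and the Tate parameter $q(z)$ is analytic of constant absolute value. The Schwarz lemma gives $|q(z)/q(a)-1|\le|z-a|/m$. The binomial series for $(q(z)/q(a))^{1/M}$ therefore converges for $|z-a|<R_pm$. It extends the level structure of $x$ to the family of Tate curves.

Suppose now that $|j(a)|\le1$, and let $\mathcal O$ be the ring of integers of $\C_p$. If $p$ is odd, then $|a|=|a-1|=1$, and the Legendre curve is an elliptic scheme $\mathcal E$ over $\mathcal O[[T]]$, where $z=a+T$.

If $p=2$, then $|a|$ and $|a-1|$ lie between $2^{-4}$ and $2^4$. At $z=a$ the equation $y^2=\xi(\xi-16)(\xi-16z)$ is integral, with discriminant of absolute value at least $2^{-36}$. It is transformed into an equation with good reduction by an integral change of variables whose scaling factor $u$ satisfies $|u|^6\ge2^{-18}$. Apply the same change of variables with $z=a+2^{18}T$. The new coefficients lie in $\mathcal O[T]$, and the discriminant is a unit of $\mathcal O[[T]]$. So we again obtain an elliptic scheme $\mathcal E$ over $\mathcal O[[T]]$.

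Let $Q_0$ be an $M$-torsion point of the fibre $T=0$. By smoothness it lifts to a section $\widetilde Q$ of $\mathcal E$. The section $M\widetilde Q$ lies in the formal group, with parameter in $T\mathcal O[[T]]$. If $p\nmid M$, multiplication by $M$ is invertible on the formal group, so we can correct $\widetilde Q$ to an $M$-torsion section over $|T|<1$. If $p\mid M$, then
\[
\widetilde Q-\exp_{\mathcal E}\bigl(M^{-1}\log_{\mathcal E}(M\widetilde Q)\bigr)
\]
converges for $|T|<|M|\,p^{-1/(p-1)}$ and is an $M$-torsion section through $Q_0$. Applying this to a basis extends the level structure. For $p=2$ the radius obtained in the variable $z$ is $2^{-19}|M|\ge R_2m$.
\end{proof}

\subsection{Frobenius congruences}

Fix a prime $\ell\nmid M$. Let $\sigma\in\operatorname{Gal}(\Qbar/\Q)$ be an arithmetic Frobenius element for the chosen embedding.

\begin{definition}
A point $x\in\mathcal Y(\Qbar)$ is \emph{good at $\ell$} if it lies in $\mathcal Y(W)$ and its reduction is ordinary.
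\end{definition}

If $x$ is good at $\ell$, then so is every point of $\langle a\rangle T_mx$ for $m$ prime to $\ell M$. This is because the $m$-torsion of an elliptic scheme over $W$ is constant.

\begin{lemma}\label{lem:frob}
Let $x$ be a non-CM point which is good at $\ell$. Let $y_0\in T_\ell x$ be the quotient by the canonical subgroup, and let $y_1,\dots,y_\ell$ be the other points of $T_\ell x$. Put $x'=\sigma^{-1}\langle\ell\rangle x$. Then
\[
i_\ell(y_0,\sigma x)\ge\log\ell,\qquad
\sum_{k=1}^\ell i_\ell(y_k,x')\ge\log\ell,\qquad
\sum_{\substack{1\le k,k'\le\ell\\k\ne k'}}i_\ell(y_k,y_{k'})\ge\ell\log\ell,
\]
where $i_\ell$ of two equal points is read as $+\infty$.
\end{lemma}

\begin{proof}
The quotient by the canonical subgroup defines an endomorphism $\varphi$ of the ordinary locus of the $\ell$-adic completion of $\mathcal Y$, and $\varphi$ lifts the Frobenius endomorphism \cite[Theorem 3.1]{katz}. The points $y_0=\varphi(x)$ and $\sigma x$ lie in $\mathcal Y(W)$ and have the same reduction. This proves the first inequality.

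For $k\ge1$, the canonical subgroup of $y_k$ is the kernel of the dual isogeny, so $\varphi(y_k)=\langle\ell\rangle x$. Hence all the $y_k$ have the same reduction as $x'$. They are distinct, because $x$ has no CM. Choose local parameters $t$ and $t'$ over $W$ at the reductions of $x'$ and of $\langle\ell\rangle x$, and put
\[
f(t)=\varphi^*t'-t'(\langle\ell\rangle x)\in W[[t]].
\]
Modulo $\ell$, the series $f$ has order $\ell$ and derivative $0$. By Weierstrass preparation it is a unit times $P(t)=\prod_{k=1}^\ell(t-t(y_k))$. Since $f(t(x'))\in\ell W$, we have $|P(t(x'))|\le1/\ell$, which is the second inequality. Since $f'\in\ell W[[t]]$, we have $|P'(t(y_k))|\le1/\ell$ for every $k$. Taking the product over $k$ gives the third.
\end{proof}

\section{An effective height inequality}\label{sec:hodge}

The next proposition is the global input for both theorems. It is essential that $\h(\lambda(x))$ and $\log M$ occur with coefficient exactly $1$. Put
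\[
\Lambda:=\log M+2\sum_{p\mid M}\frac{\log p}{p-1}.
\]
By Lemma \ref{lem:mertens}, $\Lambda\le\log N+2\log\log(3N)+c$.

\begin{proposition}\label{prop:hodge}
Let $w:\mathcal Y(\Qbar)\to\mathbb R_{\ge0}$ be a Galois-invariant function supported on finitely many non-CM points. Then
\[
\sum_{\ell\nmid M}\sum_{x\ne y}w(x)w(y)\,i_\ell(x,y)
\le\sum_xw(x)^2\bigl(\h(\lambda(x))+\Lambda+c\bigr)
+\frac2\mu\Bigl(\sum_xw(x)\Bigr)\sum_xw(x)\bigl(\h(\lambda(x))+\log2\bigr).
\]
\end{proposition}

\begin{proof}
By homogeneity and continuity we may assume that $w$ takes integer values. Let $D=\sum w(x)[x]$.

\textbf{1. Green functions.} For $\ell\nmid M$, let $g_{x,\ell}=i_\ell(x,\cdot)$ be the Green function of $x$ given by the model $\mathcal X$. At the other places put
\[
r_\infty(x)=\tfrac12m_\infty(x),\qquad r_p(x)=p^{-1/(p-1)}R_p\,m_p(x)\quad(p\mid M).
\]
By Lemma \ref{lem:split}, a neighbourhood of the closed disc of centre $\lambda(x)$ and radius $r_v(x)$ lifts isomorphically to a neighbourhood of $x$. Define
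\[
g_{x,v}=\log\frac{r_v(x)}{|\lambda-\lambda(x)|_v}
\]
on the lifted closed disc, and $g_{x,v}=0$ elsewhere. This is a Green function for $x$ whose curvature is a probability measure. For $v=\infty$ the measure is supported on the boundary circle. For $v=p$ it is the Dirac mass at a point of type $2$, and $g_{x,p}$ comes from a model.

The functions $g_v=\sum_xw(x)g_{x,v}$ are non-negative and invariant under the local Galois groups. They define an integrable adelic divisor $\overline D$ with non-negative curvature at every place.

\textbf{2. The self-intersection.} Let
\[
\gamma_v(x):=\lim_{y\to x}\bigl(g_{x,v}(y)+\log|\lambda(y)-\lambda(x)|_v\bigr).
\]
For $v=\infty$ and $v\mid M$ we have $\gamma_v(x)=\log r_v(x)$.

For $\ell\nmid M$, the disc of Lemma \ref{lem:split} is connected and lies in one residue class of $\PP^1$. As $\lambda$ is finite on $\mathcal X$, its image under $s$ lies in the residue disc of $x$. The Schwarz lemma applied to $t\circ s$ gives $\gamma_\ell(x)\ge\log m_\ell(x)$.

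With $a=\lambda(x)$, we have $m_v(x)=|a|_v|a-1|_v/\max\{1,|a|_v\}$ at finite places. At infinity $m_v(x)$ is at least half of this quantity. Since $w$ is Galois-invariant, the product formula yields
\[
\sum_v\sum_xw(x)^2\gamma_v(x)\ge-\sum_xw(x)^2\bigl(\h(\lambda(x))+\Lambda+c\bigr).
\]
Now apply \eqref{eq:induction} with $\overline L=\overline D$. The integrals are non-negative. We compute the height of $x$ using the canonical section of $\mathcal O(D)$ divided by $(\lambda-\lambda(x))^{w(x)}$, and find
\[
\overline D^{\,2}\ge\sum_v\sum_xw(x)\Bigl(w(x)\gamma_v(x)+\sum_{y\ne x}w(y)g_{y,v}(x)\Bigr).
\]
Dropping the non-negative terms $g_{y,v}(x)$ for $v=\infty$ and $v\mid M$, we obtain
\begin{equation}\label{eq:self}
\overline D^{\,2}\ge\sum_{\ell\nmid M}\sum_{x\ne y}w(x)w(y)\,i_\ell(x,y)-\sum_xw(x)^2\bigl(\h(\lambda(x))+\Lambda+c\bigr).
\end{equation}

\textbf{3. The Hodge index theorem.} Let $\overline H$ be the pullback by $\lambda$ of $\mathcal O(1)$ with the Weil metric. It has degree $\mu$, and $\overline H^{\,2}=0$. At a finite place its curvature is supported above the Gauss point, where $g_v$ vanishes.

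At infinity, the integral of $g_{x,\infty}$ against $c_1(\overline H)$ is the mean of $\log^+(r_\infty(x)/|z-a|)$ over $|z|=1$. It vanishes if $|a|\ge2$. If $|a|<2$, then $r_\infty(x)\le1$, and Jensen's formula bounds the mean by $\log(1+|a|)-\log^+|a|\le\log2$. Thus \eqref{eq:induction} gives
\[
\overline H\cdot\overline D\le\sum_xw(x)\bigl(\h(\lambda(x))+\log2\bigr).
\]
Applying \eqref{eq:hodge} to $\mu\overline D-(\deg D)\overline H$, we get $\overline D^{\,2}\le\frac2\mu(\deg D)\,\overline H\cdot\overline D$. Together with \eqref{eq:self}, this proves the proposition.
\end{proof}

\section{Bound on the index}\label{sec:bound}

The group $\pm\operatorname{Im}\rho_{E,N}$ is unchanged by quadratic twists. Moreover, a field extension multiplies its index by at most the degree of the extension. It therefore suffices to treat the case $K=\Q(j)$, which we assume from now on. We write $h=\h(j)$.

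Choose a level-$M$ structure on $E$, and let $Z_1\subset\mathcal Y(\Qbar)$ be the Galois orbit of the resulting point. Let $Z_2=\bigcup_a\langle a\rangle Z_1$. Since $\operatorname{Aut}(E)=\{\pm1\}$, we have
\[
|Z_1|=\tfrac d2\,|\pm\operatorname{Im}\rho_{E,M}|,\qquad|Z_2|=\tfrac d2\,|(\Z/M\Z)^\times\cdot\operatorname{Im}\rho_{E,M}|.
\]
The indices at level $N$ divide those at level $M$. Hence
\begin{equation}\label{eq:index}
\Ind(N)\le12d\,\frac{\mu}{|Z_1|},\qquad\PInd(N)\le6d\,\frac{\mu}{|Z_2|}.
\end{equation}

\subsection{Auxiliary primes}

Let $Z$ be $Z_1$ or $Z_2$, and fix $0<\eta\le1/100$. In this subsection we assume that $N\le d^{4/3}$ and $|Z|\le\mu$. In particular $d\le M^4$.

For isogenous non-CM invariants $j',j''$, let $\delta(j',j'')$ be the least degree of an isogeny between them. It divides the degree of every such isogeny.

\begin{definition}
Let $\mathcal B$ be the set of primes $\ell\le N^{3/4}$ satisfying at least one of the following conditions:
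\begin{enumerate}
\item[(i)] $\ell\mid M$ or $\ell<1/\eta$;
\item[(ii)] $\ell$ divides $\delta(j',j'')$ for two isogenous Galois conjugates $j',j''$ of $j$;
\item[(iii)] $\ell$ does not satisfy (i), and fewer than $(1-\eta)|Z|$ points of $Z$ are good at $\ell$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:bad}
We have $\sum_{\ell\in\mathcal B}\frac{\log\ell}\ell\le c_\eta(1+h+\log\log3N)$.
\end{lemma}

\begin{proof}
The primes of type (i) are handled by Lemma \ref{lem:mertens}.

For type (ii), let $J$ be the set of conjugates of $j$ that are isogenous to $j$. Its stabiliser in the Galois group acts transitively on it and preserves $\delta$. If $\ell$ is of type (ii), then $\ell\nmid\delta(j',j'')$ is an invariant equivalence relation on $J$ with at least two classes. So $\ell\mid\delta(j,j')$ for at least half of the $j'\in J$. Averaging over $j'$ and applying Theorem \ref{thm:gr} with $D\le d^2$, we get
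\[
\sum_{\ell\text{ of type (ii)}}\log\ell\le2\max_{j'\in J}\log\delta(j,j')\le c(1+h+\log N).
\]
Lemma \ref{lem:mertens} applies again.

For type (iii), note that a point which is not good at $\ell$ falls in one of two cases. Either it is ramified at $\ell$, or it is unramified and its $j$-invariant reduces to $\infty$ or to a supersingular value. Let $b_\ell$ be the proportion of ramified points in $Z$. Let $s_\ell$ be the number of conjugates of $j$ in $\Q_\ell^{nr}$ that reduce to $\infty$ or to a supersingular value. The fibres of $j$ on $Z$ all have the same size, so a prime of type (iii) satisfies $b_\ell>\eta/2$ or $s_\ell>\eta d/2$.

A ramified point $x$ has $e\ge2$ conjugates over $\Q_\ell^{nr}$, all in its residue disc. Their local parameters have valuation at least $1/e$. Therefore $\sum_{y\in Z\setminus\{x\}}i_\ell(x,y)\ge\frac12\log\ell$. Proposition \ref{prop:hodge}, applied to the characteristic function of $Z$, gives
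\[
\sum_{\ell\nmid M}b_\ell\log\ell\le c(1+h+\log N).
\]
By Lemma \ref{lem:mertens}, this takes care of the primes with $b_\ell>\eta/2$.

For the remaining primes we use a larger sieve argument in the manner of Gallagher. Let $f\in\Z[T]$ be the primitive minimal polynomial of $j$. By \cite{mahler}, $\log|\operatorname{disc}f|\le d\log d+2d^2h$. Over $\overline{\Z}_\ell$ write $f=\prod_i(v_iT-u_i)$, with each pair $(u_i,v_i)$ unimodular. Then $\operatorname{disc}f=\pm\prod_{i\ne k}(u_iv_k-u_kv_i)$. Each ordered pair of distinct unramified roots with the same reduction in $\PP^1$ contributes a factor divisible by $\ell$.

For $\ell\ge5$, the $s_\ell$ roots under consideration occupy at most $\ell/12+3\le\ell$ residue classes. By the Cauchy--Schwarz inequality, $v_\ell(\operatorname{disc}f)\ge s_\ell^2/\ell-s_\ell$. Summing over $5\le\ell\le N^{3/4}\le d$, and using $\sum_{\ell\le d}\log\ell\le2d$, we obtain
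\[
\sum_{5\le\ell\le N^{3/4}}\Bigl(\frac{s_\ell}d\Bigr)^2\frac{\log\ell}{\ell}\le2h+3.
\]
Thus the primes with $s_\ell>\eta d/2$ contribute at most $4(2h+3)/\eta^2$.
\end{proof}

Given $1\le Y\le N^{3/4}$, let $\mathcal N$ be the set of squarefree integers $n\le Y$ with no prime factor in $\mathcal B$. Put
\[
S_0=\sum_{n\in\mathcal N}\frac1{\psi(n)},\qquad S_1=\sum_{n\in\mathcal N}\frac{\log n}{\psi(n)}.
\]

\begin{lemma}\label{lem:mean}
We have $2S_1\ge\bigl(\log Y-c_\eta(1+h+\log\log3N)\bigr)S_0$.
\end{lemma}

\begin{proof}
Writing $\log n=\sum_{\ell\mid n}\log\ell$ and $n=m\ell$, we get
\[
S_1=\sum_{m\in\math cal N}\frac1{\psi(m)}\sum_{\substack{\ell\le Y/m\\\ell\nmid m,\ \ell\notin\mathcal B}}\frac{\log\ell}{\ell+1}.
\]
By Mertens's theorem and Lemmas \ref{lem:mertens} and \ref{lem:bad}, the inner sum is at least $\log Y-\log m-c_\eta(1+h+\log\log3N)$. The terms $\log m$ add up to $S_1$.
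\end{proof}

\begin{lemma}\label{lem:disjoint}
The map $(x,C)\mapsto x/C$ is injective on the set of pairs with $x\in Z_2$ and $|C|\in\mathcal N$.
\end{lemma}

\begin{proof}
Suppose that $x/C=x'/C'$. Then $\delta(j(x),j(x'))$ divides $|C|\cdot|C'|$, so by (ii) it equals $1$. We may therefore identify the curves underlying $x$ and $x'$. Two cyclic isogenies between the same non-CM curves differ by a sign. Hence $C=C'$, and the two level structures agree up to sign, that is, $x=x'$.
\end{proof}

\subsection{A bound in terms of the degree}

Put $\kappa=\sqrt2$ if $Z=Z_1$, and $\kappa=2$ if $Z=Z_2$. In view of \eqref{eq:index}, Theorem \ref{thm:main} follows from the next statement.

\begin{proposition}\label{prop:orbit}
If $N\le d^{4/3}$, then $\mu/|Z|\le e^{c_\varepsilon(1+h)}N^{2/\kappa+\varepsilon}$ for every $\varepsilon>0$.
\end{proposition}

\begin{proof}
Set
\[
Y=\min\Bigl\{N^{3/4},\ (\mu/|Z|)^{1/2}(1+\log N)^{-3/2}\Bigr\}.
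\]
If $Y<1$ there is nothing to prove. Otherwise $|Z|\le\mu$, and the previous subsection applies.

\textbf{1. The weights.} Let $\Delta$ be the quotient of $(\Z/M\Z)^\times$ by the stabiliser of $Z$. It is trivial if $Z=Z_2$. The sets $\langle a\rangle Z$, for $a\in\Delta$, are Galois-stable and pairwise disjoint. For $n\in\mathcal N$, define non-negative functions on $\Delta$ by
\[
\nu_n=\prod_{\ell\mid n}\bigl([1]+[\ell^{-1}]\bigr)\in\mathbb R[\Delta],\qquad u_n=\frac{\nu_n}{\|\nu_n\|_2}.
\]
If $n=m\ell$, then $\nu_n(a)=\nu_m(a)+\nu_m(a\ell)$. Consequently
\begin{equation}\label{eq:coupling}
\sum_{a\in\Delta}u_n(a)\bigl(u_m(a)+u_m(a\ell)\bigr)=\frac{\|\nu_n\|_2}{\|\nu_m\|_2}\ge\kappa .
\end{equation}
Indeed, the ratio is at least $\sqrt2$ because $\nu_m\ge0$, and it equals $2$ when $\Delta$ is trivial.

By Lemma \ref{lem:disjoint}, the sets $Z_{n,a}:=\langle a\rangle T_nZ$ are pairwise disjoint, and $|Z_{n,a}|=\psi(n)|Z|$. We apply Proposition \ref{prop:hodge} to the function $w$ equal to $u_n(a)/\psi(n)$ on $Z_{n,a}$, and to $0$ elsewhere.

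\textbf{2. The upper bound.} For each $n$, the sum of $w^2$ over $\bigcup_aZ_{n,a}$ is $|Z|/\psi(n)$. The sum of $w$ over the same set is at most $|Z|$ times the number of divisors of $n$. Hence $\sum_xw(x)\le|Z|\,Y(1+\log Y)$.

By Lemma \ref{lem:height} and the choice of $Y$, the last term of Proposition \ref{prop:hodge} is at most
\[
\frac c\mu|Z|^2Y^2(1+\log Y)^3(1+h)\le c(1+h)|Z|.
\]
Since $S_0\ge1$, a second use of Lemma \ref{lem:height} bounds the whole right-hand side by
\begin{equation}\label{eq:upper}
|Z|\Bigl(S_1+\bigl(\log N+c(1+h+\log\log3N)\bigr)S_0\Bigr).
\end{equation}

\textbf{3. The lower bound.} Fix $n=m\ell\in\mathcal N$ and $a\in\Delta$. At least $(1-\eta)\psi(m)|Z|$ points $x\in Z_{m,a}$ are good at $\ell$. For such a point, with the notation of Lemma \ref{lem:frob},
\[
y_0,\dots,y_\ell\in Z_{n,a},\qquad\sigma x\in Z_{m,a},\qquad x'\in Z_{m,a\ell}.
\]
By Lemma \ref{lem:disjoint}, each pair in Lemma \ref{lem:frob} consists of distinct points. Moreover, for fixed $\ell$, any one of the $y_k$ determines $n$, $a$ and $x$. So no pair is counted twice below.

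Consider the first two inequalities of Lemma \ref{lem:frob}, with each pair taken in both orders. Summing over $x$ and $a$, and using \eqref{eq:coupling}, they contribute at least
\[
2(1-\eta)\psi(m)|Z|\sum_a\frac{u_n(a)\bigl(u_m(a)+u_m(a\ell)\bigr)}{\psi(n)\psi(m)}\log\ell
\ \ge\ 2\kappa(1-\eta)|Z|\frac{\log\ell}{\psi(n)}.
\]
Since $\ell\ge1/\eta$, the third inequality contributes at least
\[
(1-\eta)\psi(m)|Z|\sum_a\frac{u_n(a)^2}{\psi(n)^2}\,\ell\log\ell\ \ge\ (1-2\eta)|Z|\frac{\log\ell}{\psi(n)}.
\]
All other pairs contribute non-negatively. Summing over $\ell\mid n$ and $n\in\mathcal N$, the left-hand side of Proposition \ref{prop:hodge} is at least
\begin{equation}\label{eq:lower}
\bigl(2\kappa(1-\eta)+1-2\eta\bigr)|Z|\,S_1 .
\end{equation}

\textbf{4. Conclusion.} Comparing \eqref{eq:upper} with \eqref{eq:lower}, and applying Lemma \ref{lem:mean}, we obtain
\[
\kappa(1-2\eta)\log Y\le\log N+c_\eta(1+h+\log\log3N).
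\]
Suppose that $Y=N^{3/4}$. As $\frac34\kappa(1-2\eta)>1.03$, we get $\log N\le c_\eta(1+h)$, and the trivial bound $\mu/|Z|\le M^4$ suffices. Otherwise $\mu/|Z|=Y^2(1+\log N)^3$, and therefore
\[
\log\frac\mu{|Z|}\le\frac{2}{\kappa(1-2\eta)}\log N+c_\eta(1+h+\log\log3N).
\]
It remains to choose $\eta$ small in terms of $\varepsilon$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:main}}]
In case 1 we have $\Ind(N)=|\GL_2(\Z/N\Z)|\gg_\varepsilon N^{4-\varepsilon}$. In case 2 we have $\PInd(N)=|\SL_2(\Z/N\Z)|\ge N^3/2$. For $N\le d^{4/3}$, both statements now follow from Theorem \ref{thm:main}.

Suppose that $N>d^{4/3}$, and write $E[N]=C_1\oplus C_2$ with $C_1,C_2$ cyclic of order $N$. In both cases $E/C_1$ and $E/C_2$ are defined over $K$, and the least degree of an isogeny between them is $N^2$. Theorem \ref{thm:gr} gives
\[
N\le cd(1+h+\log N)\le cN^{3/4}(1+h+\log N).
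\]
Hence $N\le c(1+h)^5$, which is stronger than what is claimed.
\end{proof}

\subsection{A bound in terms of the discriminant}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:disc}}]
Let $F\supseteq K$ be the field of definition of the chosen point of $Z_1$, so that $[F:\Q]=|Z_1|$. The closure of this point in $\mathcal X$ is the spectrum of a $\Z[1/M]$-order $\mathcal R$ of $F$. For $\ell\nmid M$, the algebra $\mathcal R\otimes W$ is a product indexed by the residue discs that meet $Z_1$. Each factor has the form $W[t]/\prod_x(t-t(x))$, where $x$ runs through the points of $Z_1$ in the disc. It follows that
\[
\sum_{\substack{x,y\in Z_1\\x\ne y}}i_\ell(x,y)=v_\ell(\operatorname{disc}\mathcal R)\log\ell\ge[F:K]\,v_\ell(\operatorname{disc}K)\log\ell .
\]
Sum over $\ell\nmid M$, and apply Proposition \ref{prop:hodge} to the characteristic function of $Z_1$. Dividing by $|Z_1|$ and using Lemma \ref{lem:height}, we get
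\[
\log\operatorname{rd}_{2N}(K)\le\frac h6+\Lambda+c+c\,\frac{|Z_1|}{\mu}(1+h).
\]
We have $\Lambda\le2\log N+c$, and $|Z_1|/\mu\le12d/\Ind(N)$ by \eqref{eq:index}. This proves the first assertion. Under the hypothesis of the second, it gives $\delta(1+h)\le cd(1+h)/\Ind(N)$, as required.
\end{proof}

\end{document}
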